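\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bA}{\mathbf A}
\newcommand{\bp}{\mathbf p}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}

\title{Pointwise discrete maximum principles for higher order finite elements:
an order barrier and its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear finite elements satisfy the discrete maximum principle (DMP) on suitable
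meshes of any polygon. We show that this has no counterpart for any degree
$k\ge2$. On a convex polygon with an acute angle, or a convex polyhedron with an
acute dihedral angle, the Galerkin method for the Poisson equation violates the
DMP on every simplicial mesh. For $k\ge3$ a right angle has the same effect. The
exception is real: quadratic elements satisfy the DMP, at all points of the
domain, on arbitrarily fine quasi-uniform meshes of any polygon whose angles lie
in $[90^\circ,120^\circ]\cup[135^\circ,360^\circ)$. In particular, the DMP can be
achieved on a triangle exactly for $k=1$, and on a rectangle exactly for $k\le2$.

\smallskip\noindent
\emph{Keywords:} discrete maximum principle; higher order finite elements;
discrete Green's function; M-matrix; simplicial mesh.
\end{abstract}

\section{Introduction}

A superharmonic function takes its least value on the boundary of its domain. A
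finite element solution $u_h$ of $-\Delta u=f$ shares this property if
\begin{equation}\label{dmp}
f\ge0\quad\Longrightarrow\quad \min_{\overline\Om}u_h=\min_{\pa\Om}u_h .
\end{equation}
This is the discrete maximum principle (DMP). It excludes, for instance, negative
values of a computed concentration. The minima in \eqref{dmp} are taken over all
points, not only over the nodes.

\smallskip
For linear elements, Ciarlet and Raviart \cite{CR} proved the DMP on meshes without
obtuse angles, where the off-diagonal entries of the stiffness matrix are
nonpositive. Every polygon has such meshes \cite{BGR}. Weaker sufficient conditions
are given in \cite{XZ,DDS,DS}, and \cite{BJK} is a survey.

Much less is known for elements of degree $k\ge2$. H\"ohn and Mittelmann \cite{HM}
showed that quadratic elements violate a strengthened version of the principle on
all but some very special triangulations. Positive results for the nodal values on
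structured meshes were obtained by Lorenz \cite{Lo} and, for tensor product elements
with quadrature, in \cite{LZ,CZ}. Nodal values do not control the sign of $u_h$
between the nodes. The pointwise principle was established in one dimension by
Vejchodsk\'y and \v Sol\'\i n \cite{VS}, under a mild condition on the mesh. In two
dimensions, the computations of Vejchodsk\'y \cite{V10} suggest that it fails for
$k\ge3$ on uniform triangulations of triangles. For general $k$ there are weak
maximum principles \cite{Sch,LL}, which bound a discrete harmonic function by a
multiple of its boundary maximum but say nothing about signs.

\smallskip
As far as we know, the basic question has remained open for $k\ge2$ in two and three
dimensions: can \eqref{dmp} be secured by choosing the mesh well? We prove that in
general it cannot. If a convex domain has an acute angle (an acute dihedral angle in
three dimensions), then the DMP fails for every $k\ge2$ on \emph{every} simplicial
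mesh. For $k\ge3$ a right angle suffices (Theorem \ref{thneg}). We also confirm the
observation of \cite{V10} for $k=3$, and for all $k\ge3$ on nonobtuse triangles
(Theorem \ref{thgreen}).

In the opposite direction, we give an explicit angle condition under which quadratic
elements satisfy \eqref{dmp} (Theorem \ref{thrh}). On fine meshes it is needed only
near the boundary. This yields suitable meshes for all polygons with angles in
$[\pi/2,2\pi/3]\cup[3\pi/4,2\pi)$ (Theorem \ref{thmesh}). Together the results
determine the admissible degrees for all triangles and convex quadrilaterals. The
cases that we leave undecided are described in Remark \ref{remopen}.

\section{Formulation of the problem}

\subsection{The finite element scheme}

Let $\Om\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded polygonal or polyhedral
Lipschitz domain. A \emph{mesh} is a face-to-face partition of $\overline\Om$ into
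finitely many simplices. A vertex or an edge of the mesh is \emph{interior} if it is
not contained in $\pa\Om$. We write $\chi_X$ for the piecewise linear hat function
of the vertex $X$.

Let $V_h$ be the space of continuous piecewise polynomials of degree at most $k$,
let $V_h^0=V_h\cap H^1_0(\Om)$, and put $a(u,v)=\int_\Om\nb u\cdot\nb v$ and
$(u,v)=\int_\Om uv$. Given $f\in L^2(\Om)$ and the trace $g$ of a function in $V_h$,
the Galerkin solution $u_h\in V_h$ is defined by
\begin{equation}\label{fem}
a(u_h,v)=(f,v)\quad(\forall v\in V_h^0),\qquad u_h=g\ \text{ on }\pa\Om .
\end{equation}
It is called \emph{discrete harmonic} if $f=0$. Every polynomial $u$ of degree at
most $k$ is the Galerkin solution for the data $-\Delta u$ and $u|_{\pa\Om}$.

\begin{definition}
The \emph{DMP} holds for a given mesh and degree if \eqref{dmp} is true for all
solutions of \eqref{fem}.
\end{definition}

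\subsection{Classical criteria}

Define the discrete Green's function $G_h(\cdot,y)\in V_h^0$ by
$a(G_h(\cdot,y),v)=v(y)$ for all $v\in V_h^0$. By linearity, the DMP is equivalent
to the following two conditions together, cf.\ \cite{V12}:
\begin{itemize}
\item[(G)] $G_h\ge0$ on $\overline\Om\times\overline\Om$;
\item[(H)] a discrete harmonic function that is nonnegative on $\pa\Om$ is
nonnegative in $\Om$.
\end{itemize}
Inequalities between vectors or matrices are meant entrywise. A symmetric positive
definite matrix with nonpositive off-diagonal entries is a \emph{Stieltjes matrix}.
Its inverse is nonnegative \cite{Varga}.

\section{Failure of the discrete maximum principle}

\subsection{The main result}

We consider domains that lie in a nonobtuse wedge and reach its tip.

\begin{assumption}\label{wedge}
There are affine functions $\xi,\eta$ with $|\nb\xi|=|\nb\eta|=1$ and
$\nb\xi\cdot\nb\eta=-\cos\omega$, $0<\omega\le\pi/2$, which are positive in $\Om$
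and both vanish at a vertex of $\Om$ (if $d=2$) or along an edge of $\Om$ (if $d=3$).
\end{assumption}

We shall see that the DMP forbids interior edges at the tip, and that it also fails
when there are none. The first fact comes from a comparison with polynomials.

\begin{lemma}\label{barrier}
Let $u_0$ be a polynomial of degree at most $k$ with $f_0:=-\Delta u_0>0$ in $\Om$.
Suppose either that the DMP holds and $u_0\ge0$ on $\pa\Om$, or that {\rm(G)} holds
and $u_0=0$ on $\pa\Om$. Then for every $v\in V_h^0$ there is a constant $C$ such
that $v\le Cu_0$ in $\Om$.
\end{lemma}

\begin{proof}
The form $(f_0\,\cdot,\cdot)$ is an inner product on $V_h^0$. Hence there is
$w\in V_h^0$ with $a(v,\cdot)=(f_0w,\cdot)$ on $V_h^0$. The function $Cu_0-v$ solves
\eqref{fem} with $f=f_0(C-w)$ and $g=Cu_0$. So it is nonnegative if $C>\max|w|$.
\end{proof}

For the second fact we compose a hat function with a Jacobi polynomial.

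\begin{lemma}\label{jacobi}
Let $k\ge2$. Let $W$ be a polynomial of degree $k$ such that $W(0)=0$ and $W'$ is
orthogonal on $[0,1]$, with weight $(1-t)^d$, to all polynomials of degree at most
$k-2$. Let $0<t_1<\dots<t_{k-1}<1$ be the zeros of $W'$, and put $t_k=1$. Then
\begin{itemize}
\item[(i)] for $1\le j\le k-1$, one of the functions $\pm W$ attains its minimum
over $[0,t_{j+1}]$ only at $t_j$;
\item[(ii)] $t_1+t_{k-1}<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating the Jacobi differential equation for $W'$ gives
$t(1-t)W''-d\,t\,W'+\lambda W=0$ with $\lambda=k(k+d-1)$. Following Sonine's
argument, let $\Phi=\lambda W^2+t(1-t)W'^2$. Then $\Phi'=(1+2(d-1)t)W'^2$, so $\Phi$
is strictly increasing. Therefore $|W|<|W(t_j)|$ on $[0,t_j)$. Choose the sign so
that $W(t_j)<0$. The equation gives $W''(t_j)>0$, so $W$ increases strictly on
$[t_j,t_{j+1}]$. This proves (i).

The zeros of the orthogonal polynomials for the weight $(1-t)^\beta$ decrease
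strictly as $\beta$ grows \cite[Theorem 6.21.1]{Sz}. For $\beta=0$ they are symmetric
about $1/2$. This proves (ii).
\end{proof}

\begin{lemma}\label{ear}
Let $k\ge2$. Suppose that the mesh has a boundary vertex $O_1$ (if $d=2$), or a
boundary edge $O_1O_2$ (if $d=3$), such that no interior edge ends at any $O_i$.
Then {\rm(H)} fails.
\end{lemma}

\begin{proof}
Write $\chi_i=\chi_{O_i}$. We first show that $W(\chi_i)\in V_h$ is discrete harmonic.
Let $v\in V_h^0$ and let $T$ be a simplex containing $O_i$. As $v$ vanishes on all
edges of $T$ at $O_i$, we have $\nb v|_T(O_i)=0$. The sections $T\cap\{\chi_i=t\}$
are homothetic with centre $O_i$ and ratio $1-t$. Integrating over them, we find
\[
\int_T\nb W(\chi_i)\cdot\nb v=\int_0^1W'(t)\,(1-t)^d\,P(t)\,dt=0,
\]
where $P$ is a polynomial of degree at most $k-2$. On all other simplices
$W(\chi_i)=0$.

Now assume (H). Since constants are discrete harmonic,
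$|u(x)|\le\max_{\pa\Om}|u|$ for all discrete harmonic $u$. By the Hahn--Banach and
Riesz theorems, for each $x\in\Om$ there is a probability measure $\mu_x$ on
$\pa\Om$ with
\begin{equation}\label{meas}
u(x)=\int u\,d\mu_x\qquad\text{for all discrete harmonic }u .
\end{equation}
By Lemma \ref{jacobi}(i), one of the functions $\pm W(\chi_1)$ attains its minimum
exactly on $M_1=\{\chi_1=t_{k-1}\}$. Hence $\mu_x$ is supported in $M_1$ whenever
$x\in M_1\cap\Om$.

If $d=2$, put $M=M_1$. This is a segment across the only triangle at $O_1$.

If $d=3$, let $j$ be the largest index with $t_j<1-t_{k-1}$. It exists by Lemma
\ref{jacobi}(ii). On $M_1$ we have $0\le\chi_2\le1-t_{k-1}\le t_{j+1}$. So one of the
functions $\pm W(\chi_2)$ attains its minimum over $M_1$ exactly on
$M=M_1\cap\{\chi_2=t_j\}$, and $\mu_x$ is supported in $M$ for $x\in M\cap\Om$. The
set $M$ is a polygonal arc around the edge $O_1O_2$. It runs from one boundary face
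containing this edge to the other.

In both cases $M$ meets $\pa\Om$ in just two points and contains a point $x\in\Om$.
Take $x$ as the origin of Cartesian coordinates $y$. By \eqref{meas} for linear
functions, the two points lie on a line through $x$, which we take as the $y_1$-axis.
Then \eqref{meas} for $u=y_1^2-y_2^2$ gives $0=\int y_1^2\,d\mu_x>0$, a contradiction.
\end{proof}

\begin{theorem}[Order barrier]\label{thneg}
Let Assumption \ref{wedge} hold. If $k\ge3$, or if $k=2$ and $\omega<\pi/2$, then the
DMP fails on every mesh of $\Om$.
\end{theorem}

\begin{proof}
If $\omega<\pi/2$, let $u_0=\xi\eta$, so that $-\Delta u_0=2\cos\omega$. If
$\omega=\pi/2$, let $u_0=\xi\eta(L-\xi-\eta)$ with $L=\max_{\overline\Om}(\xi+\eta)$,
so that $-\Delta u_0=2(\xi+\eta)$. In both cases $u_0\ge0$ and $-\Delta u_0>0$ in $\Om$.

Suppose that the DMP holds, and let $O$ be a mesh vertex in $\{\xi=\eta=0\}$. If $OX$
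were an interior edge, then $v=\chi_O\chi_X$ would belong to $V_h^0$. Along $OX$ the
function $v$ is positive and has a simple zero at $O$, whereas $u_0$ has at least a
double zero there. This contradicts Lemma \ref{barrier}. So no interior edge ends in
$\{\xi=\eta=0\}$. This set contains a boundary vertex ($d=2$) or a boundary edge
($d=3$) of the mesh, and Lemma \ref{ear} shows that the DMP fails after all.
\end{proof}

\subsection{Related results: homogeneous boundary data}

The experiments in \cite{V10} concern $g=0$, that is, condition (G) alone. A
\emph{uniform mesh} of a triangle is its subdivision into $n^2$ congruent triangles
by lines parallel to the sides.

\begin{theorem}\label{thgreen}
Let $\Om$ be a triangle. Then $G_h$ takes negative values
\begin{itemize}
\item[(i)] on every mesh, if $k\ge4$ and $\Om$ is nonobtuse;
\item[(ii)] on every uniform mesh with $n\ge2$, if $k=3$.
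\end{itemize}
\end{theorem}

\begin{proof}
Assume (G). Let $O$ be a vertex of $\Om$ with the smallest angle $\omega\le\pi/3$, and
let $T=OAB$ be an element containing it. Put $b=\chi_O\chi_A\chi_B\in V_h^0$.

(i) Let $\xi,\eta$ be the distances from the lines of the two sides through $O$, and
$\zeta$ the distance from the line of the third side. For $P=\xi\eta(\xi+\eta)$ we
have $\Delta P=(2-4\cos\omega)(\xi+\eta)\le0$. Also $\nb P\cdot\nb\zeta<0$ in $\Om$,
because $\nb\xi\cdot\nb\zeta$ and $\nb\eta\cdot\nb\zeta$ are nonpositive and not both
zero. So Lemma \ref{barrier} applies to $u_0=P\zeta$ and gives $b\le Cu_0$. This is
impossible, since $u_0$ vanishes to third order at $O$ and $b$ only to second order.

(ii) On $T$, every $v\in V_h^0$ has the form
$\chi_A\chi_B\,(\beta_0(v)\chi_O+\beta_1(v)\chi_A+\beta_2(v)\chi_B)$, and $v\ge0$
implies $\beta_i(v)\ge0$. For $i=1,2$ define $z_i\in V_h^0$ by $a(z_i,\cdot)=\beta_i$.
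Then $z_i(y)=\beta_i(G_h(\cdot,y))\ge0$ and $\beta_i(z_i)>0$. The formula
\begin{equation}\label{bary}
\int_T\chi_O^i\chi_A^j\chi_B^l=\frac{2|T|\,i!\,j!\,l!}{(i+j+l+2)!}
\end{equation}
yields
\[
0=a(z_i,b)=\beta_0(z_i)\,a(b,b)+\beta_1(z_i)\frac{\cot\omega-\cot\angle B}{180}
+\beta_2(z_i)\frac{\cot\omega-\cot\angle A}{180}.
\]
All terms are nonnegative, because $T$ is similar to $\Om$. Taking $i=1,2$, we see
that $T$ is equilateral.

Put $c=|T||\nb\chi_A|^2/360$. By \eqref{bary}, the functions
$v_\pm=\chi_A\chi_B(\chi_A\pm\chi_B)$ have Dirichlet integrals $84c$ and $28c$ over
$T$, and $b,v_+,v_-$ are mutually orthogonal for this integral. So
$a(v,v)\ge21c\,(\beta_1(v)+\beta_2(v))^2$ for all $v\in V_h^0$, while
$a(v_-,v_-)=56c$. In the norm dual to the energy norm this gives
\[
4\beta_1(z_2)=\|\beta_1+\beta_2\|^2-\|\beta_1-\beta_2\|^2\le\frac1{21c}-\frac1{14c}<0,
\]
which contradicts $z_2\ge0$.
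\end{proof}

\section{The discrete maximum principle for quadratic elements}

From now on $d=k=2$. We construct a basis in which the stiffness matrix is a Stieltjes
matrix. Some of its functions change sign, and we make up for this with local
subsolutions. The idea of compensating entries of the wrong sign through neighbouring
unknowns also underlies Lorenz's criterion \cite{Lo}.

\subsection{Geometric conditions on the mesh}

A mesh is called \emph{rhombic} if it has the following properties.

\begin{assumptions}\label{rh}\leavevmode
\begin{itemize}
\item[(R1)] Each element is an isosceles triangle with a specified base, legs of length
$h$, and apex angle $\varphi\in[\pi/4,\pi/2]$. An interior edge is a base of both
adjacent triangles or a leg of both. We call a triangle \emph{wide} if
$\varphi\ge\pi/3$ and \emph{narrow} otherwise.
\item[(R2)] The intersection of a triangle with $\pa\Om$ is empty, or its apex, or its
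base. In the last case we speak of a \emph{boundary triangle}.
\item[(R3)] Each boundary vertex is of one of the following types, where type 0 takes
precedence.

\emph{Type 0.} Both boundary triangles at the vertex are right-angled.

\emph{Type 1.} Exactly three triangles meet at the vertex, and they are wide.

\emph{Type 2.} Exactly two triangles meet at the vertex, and they are wide and congruent.
The two neighbouring boundary vertices are of type 1, and their middle triangles are
congruent to these two.
\end{itemize}
\end{assumptions}

Thus all legs are interior edges. An interior base has interior endpoints, and it is a
diagonal of a rhombus made of two congruent triangles.

\subsection{The stiffness matrix}

Put $E=6a$, and $e_{XY}=2\chi_X\chi_Y$ for an edge $XY$. For a triangle with base $AB$
and apex $C$ let
\[
\alpha=\tan\frac\varphi2\in[\sqrt2-1,1],\qquad \gamma=\cot\varphi\in[0,1],\qquad
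m=\alpha+\gamma,\qquad \sigma=4\alpha+2\gamma .
\]
Then $\alpha^2+2\alpha\gamma=1$, $m=1/\sin\varphi\ge1$ and
$\sigma=3\alpha+1/\alpha\in[2\sqrt3,4]$. The triangle is wide exactly when
$\gamma\le1/\sqrt3\le\alpha$. By \eqref{bary}, its contribution to $E$ in the Bernstein
basis $\chi_A^2,\chi_B^2,\chi_C^2,e_{AB},e_{AC},e_{BC}$ is
\begin{equation}\label{elem}
\begin{pmatrix}
2m&-\gamma&-\alpha&\alpha-\gamma&\gamma-\alpha&-m\\
-\gamma&2m&-\alpha&\alpha-\gamma&-m&\gamma-\alpha\\
-\alpha&-\alpha&4\alpha&-2\alpha&0&0\\
\alpha-\gamma&\alpha-\gamma&-2\alpha&\sigma&-2\alpha&-2\alpha\\
\gamma-\alpha&-m&0&-2\alpha&\sigma&-2\gamma\\
-m&\gamma-\alpha&0&-2\alpha&-2\gamma&\sigma
\end{pmatrix}.
\end{equation}

For a wide rhombus put $s=1-\gamma/\alpha\in[0,1]$. For a narrow one put
$\varepsilon=(\gamma-\alpha)/(2m)$. Since $2\varepsilon=(1-3\alpha^2)/(1+\alpha^2)$
decreases with $\alpha$, we have
\begin{equation}\label{eps}
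0<2\varepsilon\le\sqrt2-1\le\alpha .
\end{equation}
For an interior vertex $A$ define
\[
\psi_A^0=\chi_A^2-\sum_{\rm wide}\frac s2\,e_{AB},\qquad
\psi_A^1=\sum_{\rm narrow}\varepsilon\,(e_{AB}+e_{BC}+e_{BD}),\qquad
\psi_A=\psi_A^0+\psi_A^1 .
\]
The sums run over the rhombi $ACBD$ whose base $AB$ ends at $A$. The functions $\psi_A$
and the functions $e_{XY}$ of the interior edges form a basis $\{\psi_i\}$ of $V_h^0$.
Let $\bA=(E(\psi_i,\psi_j))_{i,j}$.

\begin{lemma}\label{sign}
$\bA$ is a Stieltjes matrix. Its diagonal entries are at most $8$ for edges and at most
$16$ for vertices. For a wide triangle with interior base $AB$ and apex $C$,
\begin{equation}\label{coupl}
E(\psi_A,e_{AB})=-2sm,\qquad E(\psi_A,e_{BC})\le-2\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The entries between edge functions are read off from \eqref{elem}. On a triangle with
apex $X$ we have $\psi_X=\chi_X^2$. On a triangle with base $AB$ and apex $C$, the function
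$\psi_A$ equals $\chi_A^2-\frac s2e_{AB}$ or $\chi_A^2+\varepsilon(e_{AB}+e_{BC})$. By
\eqref{elem}, this triangle contributes the following to $E(\psi_A,\cdot)$:
\[
\begin{array}{l|cccccc}
&\psi_A^0&\psi_B^0&\chi_C^2&e_{AB}&e_{AC}&e_{BC}\\ \hline
\text{wide}&2m+\gamma s^2/2&-\gamma(1-s^2/2)&-\gamma&-sm&0&-2\gamma\\
\text{narrow}&2m-2\gamma\varepsilon&-\gamma&-\alpha-2\alpha\varepsilon&0&0&-2\alpha
\end{array}
\]
So the triangles containing $X$ contribute nonpositive terms to $E(\psi_X,e)$ for every
edge function $e$, and to $E(\psi_X,\psi_Y^0)$ for $Y\ne X$.

On a triangle not containing $X$, the function $\psi_X$ is a sum of terms $\varepsilon e'$.
Here $e'$ belongs to the leg opposite to $X$ in a narrow triangle $T'$, whose parameters
we denote by $\alpha,\varepsilon$. Such a term contributes positively to $E(\psi_X,e)$
only if $e=e'$. The contribution is then at most $4\varepsilon$, and by \eqref{eps} it is
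offset by the entry $-2\alpha$ from $T'$. It contributes positively to
$E(\psi_X,\psi_Y^0)$ only if $Y$ is an endpoint of the leg. The contribution is then at
most $\varepsilon$, while $T'$ contributes at most $-\alpha$.

Hence $E(\psi_X,e)\le0$ for all $e$. It follows that $E(\psi_X,\psi_Y)\le E(\psi_X,\psi_Y^0)$
for all $X,Y$, and the right side is nonpositive for $X\neq Y$. The table also gives
\eqref{coupl}.

Finally, let $\theta$ be the angle of a triangle at $X$. Its contribution to
$E(\psi_X,\psi_X^0)$ is $4\tan(\theta/2)$ with $\theta\le\pi/2$ if $X$ is the apex.
Otherwise it is at most $2/\sin2\theta-\frac12\cot2\theta$ with $\theta\in[\pi/4,\pi/3]$,
or at most $2/\sin2\theta$ with $\theta\in[\pi/3,3\pi/8]$. These functions are convex on
their intervals, and checking the endpoints shows that they do not exceed $8\theta/\pi$.
Summing around $X$ gives the bound $16$.
\end{proof}

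\subsection{The main results}

Let $\bp(y)=(\psi_i(y))_i$ and $\bx^y=\bA^{-1}\bp(y)$, so that
$G_h(y,y')=6\,\bp(y)\cdot\bx^{y'}$.

Call $y$ \emph{exceptional} if $\bp(y)$ has a negative entry. Then $y$ lies inside a wide
rhombus. On this rhombus $\psi_A=\chi_A(\chi_A-s\chi_B)$, where $AB$ is the base. We can
therefore label the base so that
\[
\chi_A(y)=st\,\chi_B(y)>0,\qquad 0<t<1,
\]
and $\psi_A(y)$ is the only negative entry. For such $y$ we define
\begin{gather*}
c_y=\mu\Big(e_{AB}+\frac\alpha4\,(e_{AC}+e_{BC}+e_{AD}+e_{BD})\Big)+\nu\,\psi_B,\\
\mu=\frac{st(1-t)}{2m}\,\chi_B(y)^2,\qquad \nu=\frac{(t-3t^2)_+}{2m}\,\chi_B(y)^2 .
\end{gather*}
Note that
\begin{equation}\label{mu}
2sm\,\mu=-\psi_A(y).
\end{equation}
For all other points we put $c_y=0$. Let $\bc_y\ge0$ be the coefficient vector of $c_y$.
The next two lemmas deal with point sources and with boundary data, respectively.

\begin{lemma}\label{point}
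For all $y,y'\in\overline\Om$ we have $\bA\bc_y\le\bp(y)$ and
$\max\{c_y(y'),c_{y'}(y)\}\ge0$.
\end{lemma}

\begin{proof}
Both claims are trivial unless $y$ is exceptional. For the first one we use Lemma
\ref{sign} and omit the common factor $\chi_B(y)^2$. For each leg of the rhombus,
$E(c_y,e)\le8\cdot\frac\alpha4\mu-2\alpha\mu=0$. By \eqref{coupl} and \eqref{mu},
$E(c_y,\psi_A)\le\psi_A(y)$. From $2\alpha^2\le1+\alpha$ we get $\alpha-\alpha^2\le\gamma$,
that is, $\sigma-\alpha^2\le3m$. Therefore
\[
E(c_y,e_{AB})=2(\sigma-\alpha^2)\mu-2sm\nu\le3st(1-t)-s(t-3t^2)=2st=e_{AB}(y).
\]
Since $8(t-3t^2)_+\le1-t^2$, also
\[
E(c_y,\psi_B)\le16\nu-2sm\mu\le1-t^2-s^2t(1-t)\le1-s^2t=\psi_B(y).
\]
For all remaining indices, $E(c_y,\psi_i)\le0\le\psi_i(y)$.

For the second claim, note that $c_y\ge0$ on its own rhombus, because $s\nu/2\le\mu$. So if
$c_y(y')<0$, then $\psi_B(y')<0$ and $y'$ lies in a rhombus with base $BX$, $X\ne A$. In
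that case $c_{y'}$ is a nonnegative combination of $\psi_X$ and edge functions, all of which
are nonnegative at $y$.
\end{proof}

\begin{lemma}\label{bdry}
Let $g>0$ be the trace of a function in $V_h$. Then $g$ has an extension $w\in V_h$ such
that the vector $\br=(-E(w,\psi_i))_i$ satisfies
\[
\br\ge0\qquad\text{and}\qquad w(y)+\bc_y\cdot\br\ge0\quad(\forall y\in\overline\Om).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a first extension.}
Put $p_A=\sqrt{g(A)}$ for boundary vertices $A$. On a boundary edge,
$g=p_A^2\chi_A^2+p_B^2\chi_B^2+\beta e_{AB}$ with $\beta\ge-p_Ap_B$. By \eqref{elem},
$E(e_{AB},\psi_i)\le0$ for all $i$. So adding nonnegative multiples of $e_{AB}$ to $w$
preserves both assertions, and it suffices to extend the trace of
\[
w^0=\sum_Ap_A^2\chi_A^2-\sum_{AB}p_Ap_B\,e_{AB}\ \ge0 ,
\]
where the sums run over the boundary vertices and edges.

On a boundary triangle $ABC$ write $p=p_A$, $q=p_B$, so that $w^0=(p\chi_A-q\chi_B)^2$.
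This triangle contributes to $-E(w^0,\cdot)$ the values
\begin{equation}\label{load}
\alpha(p-q)^2+\gamma(q^2-p^2)\ \text{ at }e_{AC},\qquad \alpha(p-q)^2\ \text{ at }\chi_C^2 .
\end{equation}
A triangle $ACD$ with apex $A\in\pa\Om$ and parameters $\alpha',\gamma',\sigma'$
contributes $0$ at its legs, $2\alpha'p_A^2$ at $e_{CD}$, and
$\min\{\alpha',\gamma'\}p_A^2$ at $\psi_C^0$ and $\psi_D^0$. Negative values thus occur only
at legs of boundary triangles with $\gamma>0$. We call these legs \emph{critical}. By (R3)
they lie in wide triangles only, so they do not appear in any $\psi_X^1$.

\emph{Step 2: the correction.}
We obtain $w$ by adding the following terms to $w^0$.
\begin{itemize}
\item[(a)] For each vertex $A$ of type 1, with middle triangle $ACD$, add
\[
p_A^2\Big(\frac16\,e_{CD}+\frac{\gamma'}{16}(\psi_C+\psi_D)\Big).
\]
\item[(b)] For each boundary triangle $ABC$ without a vertex of type 2, add
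\[
\frac\gamma4\Big(q(q-p)_+\,e_{AC}+p(p-q)_+\,e_{BC}\Big).
\]
\item[(c)] For each vertex $O$ of type 2, with triangles $OA_1C$ and $OA_2C$, add
\[
b_0e_{OC}+b_1e_{A_1C}+b_2e_{A_2C}+\frac\alpha{16}\sum_{i=1}^2(p_O-p_{A_i})^2\,\psi_C .
\]
The numbers $b_0\in\mathbb R$ and $b_1,b_2\ge0$ are chosen in Step 3.
\end{itemize}
Only the coefficients $b_0$ can be negative. By \eqref{elem}, $b_0$ affects $\br$ only at
the three legs named in (c). Let $u_X\ge0$ be the total coefficient of $\psi_X$.

By Step 1, $-E(w^0,\psi_X)\ge16u_X$, so Lemma \ref{sign} gives $\br\ge0$ at the vertices.
At noncritical legs and narrow bases the coefficient is zero, so $\br\ge0$ there too. For
wide triangles $\sigma'\le6\alpha'$, so $E(e_{CD},e_{CD})/6\le2\alpha'$ in (a). Hence at
the base $XY$ of any wide rhombus
\begin{equation}\label{slack}
r_{XY}\ge2sm\,(u_X+u_Y).
\end{equation}

By \eqref{elem} and \eqref{coupl}, the term (a) adds at least $Fp_A^2$ to $r_{AC}$ and
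$r_{AD}$, where $F=\alpha'/3+\gamma'^2/8$. As a function of $\alpha'\in[1/\sqrt3,1]$, the
quantity $F$ is convex and has positive derivative at the left endpoint. Therefore
\[
F\ge\frac1{3\sqrt3}+\frac1{24}>0.234 .
\]
Consider a critical leg $AC$ in case (b). Since $\alpha\ge\gamma$, the first value in
\eqref{load} is at least $2\gamma q(q-p)$. For $q\ge p$ this gives $r_{AC}\ge0$, because
$E(e_{AC},e_{AC})\le8$. For $x=p-q>0$ we get
\[
r_{AC}\ge2\gamma x^2-2\gamma\Big(1-\frac\gamma4\Big)px+Fp^2
\ge\Big(F-\frac\gamma2\Big(1-\frac\gamma4\Big)^2\Big)p^2\ge(F-0.212)\,p^2\ge0 .
\]

\emph{Step 3: vertices of type 2.}
By homogeneity let $p_O=1$, and write $q_i=p_{A_i}$. Put $\tau=\alpha/\gamma-1\ge0$ and
$\rho=\gamma/\sigma=1/(6+4\tau)$. Then $1/\gamma=\sqrt{(1+\tau)(3+\tau)}\ge\sqrt3+\tau$, so
$F/\gamma\ge(2+\tau)/5$. For $q\ge0$ and $x=1-q$ define
\[
H=(2+\tau)x^2-2x,\quad K_0=2x+\tfrac25q^2,\quad K=K_0+\tau\big(x^2+\tfrac15q^2\big),
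\quad S=H+\rho K .
\]
Write $b_i=\rho B_i/2$. By \eqref{elem} and \eqref{load},
\[
r_{OC}/\gamma\ge\sum_{i=1}^2\big(H(q_i)+\rho B_i\big)-B_0,\qquad
r_{A_iC}/\gamma\ge K(q_i)+\rho B_0-B_i .
\]
We make the right-hand sides vanish by choosing
\[
B_0=\frac{S(q_1)+S(q_2)}{1-2\rho^2},\qquad B_i=K(q_i)+\rho B_0\quad(i=1,2).
\]
We must show that $B_1,B_2\ge0$ and that $w\ge0$ on the two triangles at $O$.

Let $Q(q)=(31q^2-35q)/15$, so that $Q\ge-2/3$. Expanding gives
\[
S=Q+\tfrac13+\tau\Big[x^2+\rho\big(x^2-\tfrac43x-\tfrac1{15}q^2\big)\Big].
\]
As $\rho\le1/6$, the square bracket is at least
$\rho(7x^2-\frac43x-\frac1{15}q^2)\ge-0.12\rho\ge-\frac1{50}$. Hence
\begin{equation}\label{Sbound}
S(q_1)+S(q_2)\ge Q(q_i)-\tau/25\qquad(i=1,2).
\end{equation}
Fix $i$ and write $q=q_i$.

Suppose first that $B_0\ge0$. We have
$K/\rho\ge6K_0+\tau(6x^2+8x+\frac{14}5q^2)\ge6K_0+2\tau$. So \eqref{Sbound} gives
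\[
B_i/\rho\ge6K_0+Q=(67q^2-215q+180)/15>0,
\]
and $w\ge0$ on both triangles.

Suppose now that $B_0<0$. Then $B_0\ge\frac{18}{17}(Q-\tau/25)$ by \eqref{Sbound}, and
\[
B_i+qB_0\ge K+\big(q+\tfrac16\big)B_0\ge\frac{186q^3-145q^2-205q+170}{85}
+\tau\Big(x^2+\frac{q^2}5-\frac{18q+3}{425}\Big).
\]
The cubic exceeds $186(q-0.92)^2(q+1.06)\ge0$, as a comparison of coefficients shows. The
factor of $\tau$ is a quadratic in $q$ with negative discriminant, and it is positive. So
$b_i\ge-q_ib_0\ge0$.

Moreover $S\ge-1/2$. Indeed, $S\ge H\ge-1/2$ if $K\ge0$, and $S\ge H+K\ge0$ otherwise. Hence
$|b_0|\le\rho$, and by (a) and (c),
\[
b_0^2\le\frac{\gamma}{6\sigma}\le\frac\gamma{16}
\le\frac1{16}\sum_{i=1}^2\big(\alpha(1-q_i)^2+\gamma q_i^2\big)\le u_C .
\]
It follows that $w\ge(\chi_O-q_i\chi_{A_i}+b_0\chi_C)^2\ge0$ on $OA_iC$.

\emph{Step 4: conclusion.}
We have shown that $\br\ge0$, and that $w(y)\ge0$ unless $y$ is exceptional. At an
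exceptional point, in the notation of \eqref{mu}, we have $w(y)\ge u_A\psi_A(y)$. By
\eqref{slack} and \eqref{mu}, $\bc_y\cdot\br\ge\mu\,r_{AB}\ge-u_A\psi_A(y)$.
\end{proof}

\begin{theorem}[Discrete maximum principle]\label{thrh}
Quadratic elements satisfy the DMP on every rhombic mesh.
\end{theorem}

\begin{proof}
Lemma \ref{sign} gives $\bA^{-1}\ge0$, so $\bx^y\ge\bc_y\ge0$ by Lemma \ref{point}. Thus
\begin{equation}\label{Gfinal}
\tfrac16G_h(y,y')=c_y(y')+\big(\bp(y)-\bA\bc_y\big)\cdot\bx^{y'}\ge c_y(y').
\end{equation}
Since $G_h$ is symmetric, Lemma \ref{point} yields (G). If $u_h$ is discrete harmonic with
trace $g>0$, then $u_h-w$ has the coefficient vector $\bA^{-1}\br$. So Lemma \ref{bdry} gives
\begin{equation}\label{Hfinal}
u_h(y)=w(y)+\bx^y\cdot\br\ge w(y)+\bc_y\cdot\br\ge0 .
\end{equation}
Adding a small positive constant to $g\ge0$ and letting it tend to zero, we obtain (H).
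\end{proof}

\subsection{Meshes that are rhombic only near the boundary}

We now consider a \emph{quasi-uniform} family of meshes: all edges have length comparable
to $h$, and the angles are bounded below. In the plane, the logarithmic pole of the Green's
function $G$ of $\Om$ dominates the discretization error. This was used for linear elements
by Leykekhman and Pruitt \cite{LP}; see also \cite{DDS}. We need the following version.

Fix a compact set $D\subset\Om$ and a constant $C_0\ge1$. A linear functional $\ell$ on
$V_h$ is \emph{local} if $\ell(1)=1$ and $|\ell(v)|\le C_0\sup_{B(y,C_0h)}|v|$ for some
$y\in D$ and all $v\in V_h$. Define $z_\ell\in V_h^0$ by $a(z_\ell,\cdot)=\ell$ on $V_h^0$.

\begin{lemma}\label{core}
If $h$ is small enough, then $\ell'(z_\ell)>0$ for all local functionals $\ell,\ell'$.
\end{lemma}

\begin{proof}
Otherwise $\ell'(z_\ell)\le0$ along a sequence with $h\to0$, $y\to y_*$ and $y'\to y_*'$.
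Primes refer to $\ell'$ throughout. We say that a sequence \emph{concentrates} at a point if
it is bounded in $H_0^1(\Om)$ and its gradients tend to zero in $L^2$ outside every
neighbourhood of that point.

Let $\varrho$ be the indicator function of $B(y,h)$ divided by its area, and let
$U\in H^1_0(\Om)$ solve $-\Delta U=\varrho$. Fix $\zeta\in C_0^\infty(\Om)$ with $\zeta=1$
near $D$. Let $\Gamma$ be the Newtonian potential of $\varrho$, so that
$|\nb^j\Gamma(x)|\le C(h+|x-y|)^{-j}$ for $j=1,2$. By the mean value property,
$U-\zeta\Gamma=G(\cdot,y)+\frac{\zeta}{2\pi}\log|\cdot-y|$, and this converges in
$H_0^1(\Om)$. We approximate this difference in $V_h^0$ and interpolate $\zeta\Gamma$
linearly. This gives $U_h\in V_h^0$ such that $U-U_h$ concentrates at $y_*$. Also, the norm
of $\nb U$ in $L^2(B(x,Ch))$ is bounded, and it tends to zero if $x$ stays away from $y_*$.

Put $R(v)=\ell(v)-(\varrho,v)$. Since $R(1)=0$, an inverse estimate gives
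$|R(v)|\le C\|\nb v\|_{L^2(B(y,Ch))}$ on $V_h$. The function $v_h=z_\ell-U_h$ satisfies
\begin{equation}\label{err}
a(v_h,v)=R(v)+a(U-U_h,v)\qquad(\forall v\in V_h^0),
\end{equation}
so it is bounded in $H_0^1(\Om)$. Any weak limit is harmonic in $\Om\setminus\{y_*\}$. It is
therefore zero, because points have zero capacity. Thus $v_h\to0$ in $L^2(\Om)$.

Next we use the local energy argument of \cite{NS}. Let $\phi\ge0$ be smooth and vanish near
$y_*$, and let $I_h$ be quadratic interpolation. The third derivatives of $v_h$ vanish on
each element, so interpolation and inverse estimates give
$\|\phi v_h-I_h(\phi v_h)\|_{H^1}\le Ch\|v_h\|_{H^1}$. Testing \eqref{err} with
$I_h(\phi v_h)$ yields $\int\phi|\nb v_h|^2\le C\|v_h\|_{L^2}+o(1)\to0$. Hence $z_\ell-U$
concentrates at $y_*$.

Finally, since $a(z_\ell-U,\cdot)=R$ on $V_h^0$,
\[
\ell'(z_\ell)-(\varrho',U)=R'(z_\ell)+a(U'-U_h',z_\ell-U)+R(U_h').
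\]
The right side is bounded, and it tends to zero if $y_*\ne y_*'$. The term $(\varrho',U)$
tends to $G(y_*,y_*')>0$ if $y_*\neq y_*'$, and to $+\infty$ otherwise. In both cases we
have a contradiction.
\end{proof}

\begin{theorem}\label{thcollar}
Consider a quasi-uniform family of meshes for which Assumptions \ref{rh} hold in a fixed
neighbourhood of $\pa\Om$. Then quadratic elements satisfy the DMP for all sufficiently
small $h$.
\end{theorem}

\begin{proof}
Let $\Om_t$ be the set of points of $\overline\Om$ at distance less than $t$ from $\pa\Om$.
Choose $\delta>0$ so that the meshes are rhombic in $\Om_{5\delta}$. Define $\psi_X$ as before
for $X\in\Om_{4\delta}$, and put $\psi_X=\chi_X^2$ otherwise. Define $c_y$ as before for
$y\in\Om_{3\delta}$, and put $c_y=0$ otherwise. The proofs of Lemmas \ref{sign}--\ref{bdry}
are local. So for small $h$, Lemma \ref{sign} holds for the rows of $\bA$ located in
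$\Om_{7\delta/2}$, Lemma \ref{point} holds for $y,y'\in\Om_{3\delta}$, and Lemma \ref{bdry}
holds as stated.

Let $J$ be the set of indices $i$ with $\operatorname{supp}\psi_i\subset\Om_{2\delta}$, and
let $I$ be its complement. Then $\bA_{JJ}$ is a Stieltjes matrix and $\bA_{JI}\le0$. Hence
\begin{equation}\label{JI}
\bx_I\ge0\ \text{ and }\ (\bA\bx)_J\ge0\quad\Longrightarrow\quad\bx\ge0 .
\end{equation}

For a vertex $X$, the coefficient of $\psi_X$ in a function $v$ is $v(X)$. For an edge, it is
the Bernstein coefficient of $v$ plus at most two terms $\frac s2v(X)$ or
$-\varepsilon v(X)$. These formulas define functionals on $V_h$, and their values at $v=1$
lie in $[\frac12,2]$. So for $i\in I$ they are positive multiples of local functionals, with
$D=\overline\Om\setminus\Om_\delta$ and a fixed $C_0$. Evaluations at points of $D$ are local
too.

Lemma \ref{core} now gives $(\bA^{-1})_{II}\ge0$. By \eqref{JI}, the columns of $\bA^{-1}$
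with index in $I$ are nonnegative. By symmetry and \eqref{JI} again, so are the other columns.
Therefore $\bx^y\ge\bc_y$ for $y\in\Om_{3\delta}$. For $y\notin\Om_{3\delta}$ we have
$\bp(y)_J=0$, and $\bx^y_I\ge0$ by Lemma \ref{core}. So $\bx^y\ge0=\bc_y$ here as well, and
\eqref{Hfinal} proves (H).

Inequality \eqref{Gfinal} holds for $y\in\Om_{3\delta}$ and all $y'$. If both points lie in
$\Om_{3\delta}$, it gives $G_h(y,y')\ge0$ as before. If both lie in $D$, Lemma \ref{core}
applies. In the remaining case we may assume that $y\in\Om_\delta$ and
$y'\notin\Om_{3\delta}$, and then $c_y(y')=0$. This proves (G).
\end{proof}

\subsection{On the construction of meshes}

We use the following result of Chew \cite{Chew}. Suppose that the vertices of a polygonal
region are at mutual distance at least $h'$, and that its sides have lengths in
$[h',\sqrt3h']$. Then the region can be triangulated, without new boundary vertices, so that
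all edge lengths lie in $[h',2h']$ and all angles lie in $[\pi/6,2\pi/3]$.

\begin{theorem}\label{thmesh}
Let all interior angles of the polygon $\Om$ lie in $[\pi/2,2\pi/3]\cup[3\pi/4,2\pi)$. Then
for every sufficiently small $h$ there is a mesh, with edge lengths in $[h/\sqrt2,\sqrt2h]$
and angles at least $\pi/6$, on which quadratic elements satisfy the DMP.
\end{theorem}

\begin{proof}
To a corner of angle $\omega$ assign $\theta=\omega/2$ if $\omega\le2\pi/3$, and
$\theta=\pi/4$ otherwise. Cut each side of $\Om$ into three segments, of equal length up to
$O(h)$. Each outer segment receives the value $\theta$ of its corner, and we choose its length
to be a multiple of $2h\cos\theta$. The middle segment can be divided into equal parts with
length in $[h,\sqrt2h]$. Writing this length as $2h\cos\theta$ assigns a value
$\theta\in[\pi/4,\pi/3]$ to it too.

Over each segment erect a trapezoid with base angles $\theta$. Tile it by rows of congruent
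isosceles triangles with legs $h$, base angles $\theta$, and bases parallel to the segment.
The trapezoids meet as follows.
\begin{itemize}
\item At a corner with $\omega\le2\pi/3$, two trapezoids meet along the bisector.
\item Between two segments of one side there remains a sector of angle
$\pi-\theta-\theta'\in[\pi/3,\pi/2]$.
\item At a corner with $\omega\ge3\pi/4$ there remains a sector of angle $\omega-\pi/2$. We
split it into at most three equal sectors with angles in $[\pi/4,\pi/2]$.
\end{itemize}
Tile each sector by rows of copies of the isosceles triangle with legs $h$ at its tip. All
these tilings divide the separating rays into legs of length $h$, so they fit together.

Number the rows of bases $0,1,2,\dots$, starting from $\pa\Om$. Keep the triangles whose base
has number at most $\delta_0/h$, where $\delta_0>0$ is so small, depending only on $\Om$, that
no overlaps occur. They cover a neighbourhood of $\pa\Om$ that does not depend on $h$, and they
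satisfy (R1) and (R2). Corners with $\pi/2<\omega\le2\pi/3$ are of type 2, and the other
corners are of type 0. All remaining boundary vertices are of type 0 or 1. So (R3) holds.

The rest of $\Om$ is a polygonal region whose sides are legs of length $h$. Its vertices are at
mutual distance at least $h/\sqrt2$, since this is a lower bound for all heights of the tiles.
We triangulate it by Chew's theorem with $h'=h/\sqrt2$ and apply Theorem \ref{thcollar}.
\end{proof}

\section{Examples}

Call a degree $k$ \emph{admissible} for $\Om$ if the DMP holds on some mesh of $\Om$. The
degree $k=1$ is admissible for every polygon \cite{CR,BGR}. Theorems \ref{thneg}, \ref{thrh}
and \ref{thmesh} give the following. In each case, the admissible degrees that we name are
realized on arbitrarily fine meshes.

\begin{itemize}
\item[(i)] For a triangle, and for a convex quadrilateral other than a rectangle, the only
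admissible degree is $k=1$.
\item[(ii)] For a rectangle and for an L-shaped domain, the admissible degrees are exactly
$k=1$ and $k=2$.
\item[(iii)] For a convex polygon with no angle in $(2\pi/3,3\pi/4)$, the degree $k=2$ is
admissible if and only if no angle is acute.
\item[(iv)] Every tetrahedron has an acute dihedral angle, so no $k\ge2$ is admissible for it.
For a rectangular box, no $k\ge3$ is admissible.
\item[(v)] Join the centre of a square, a regular pentagon or a regular hexagon to its corners.
Give each resulting triangle the uniform mesh, with the same $n\ge2$. This mesh is rhombic, so
quadratic elements satisfy the DMP on it for every such $n$.
\item[(vi)] Divide a square into congruent squares and cut these by parallel diagonals. Two
corners then have no interior edge. By Lemma \ref{ear}, the DMP fails on this standard mesh for
every $k\ge2$, even when $f=0$.
\end{itemize}

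\begin{remark}\label{remopen}
Among convex polygons, our results leave two cases undecided. The first is $k=2$ when no angle
is acute and some angle lies in $(2\pi/3,3\pi/4)$. The second is $k\ge3$ when all angles are
obtuse. For nonconvex domains, the negative result covers only corners as in Assumption
\ref{wedge}. In three dimensions we prove no positive result; in particular, we do not know
whether $k=2$ is admissible for a cube.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGR} B.~S. Baker, E. Grosse and C.~S. Rafferty, Nonobtuse triangulation of polygons,
\emph{Discrete Comput. Geom.} 3 (1988), 147--168.

\bibitem{BJK} G.~R. Barrenechea, V. John and P. Knobloch, Finite element methods respecting the
discrete maximum principle for convection-diffusion equations, \emph{SIAM Rev.} 66 (2024), 3--88.

\bibitem{Chew} L.~P. Chew, \emph{Guaranteed-quality triangular meshes}, Technical Report
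TR 89-983, Cornell University, 1989.

\bibitem{CR} P.~G. Ciarlet and P.-A. Raviart, Maximum principle and uniform convergence for the
finite element method, \emph{Comput. Methods Appl. Mech. Engrg.} 2 (1973), 17--31.

\bibitem{CZ} L.~J. Cross and X. Zhang, Monotonicity of $Q^3$ spectral element method for
discrete Laplacian, arXiv:2010.07282.

\bibitem{DDS} A. Dr\u ag\u anescu, T.~F. Dupont and L.~R. Scott, Failure of the discrete maximum
principle for an elliptic finite element problem, \emph{Math. Comp.} 74 (2005), 1--23.

\bibitem{DS} A. Dr\u ag\u anescu and L.~R. Scott, Sufficient conditions for strong discrete maximum
principles in finite element solutions of linear and semilinear elliptic equations,
arXiv:2509.00932.

\bibitem{HM} W. H\"ohn and H.~D. Mittelmann, Some remarks on the discrete maximum-principle for
finite elements of higher order, \emph{Computing} 27 (1981), 145--154.

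\bibitem{LL} D. Leykekhman and B. Li, Weak discrete maximum principle of finite element methods in
convex polyhedra, \emph{Math. Comp.} 90 (2021), 1--18.

\bibitem{LP} D. Leykekhman and M. Pruitt, On the positivity of discrete harmonic functions and the
discrete Harnack inequality for piecewise linear finite elements, \emph{Math. Comp.} 86 (2017),
1127--1145.

\bibitem{LZ} H. Li and X. Zhang, On the monotonicity and discrete maximum principle of the finite
difference implementation of $C^0$-$Q^2$ finite element method, \emph{Numer. Math.} 145 (2020),
437--472.

\bibitem{Lo} J. Lorenz, Zur Inversmonotonie diskreter Probleme, \emph{Numer. Math.} 27 (1977),
227--238.

\bibitem{NS} J.~A. Nitsche and A.~H. Schatz, Interior estimates for Ritz--Galerkin methods,
\emph{Math. Comp.} 28 (1974), 937--958.

\bibitem{Sch} A.~H. Schatz, A weak discrete maximum principle and stability of the finite element
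method in $L_\infty$ on plane polygonal domains. I, \emph{Math. Comp.} 34 (1980), 77--91.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Varga} R.~S. Varga, \emph{Matrix Iterative Analysis}, Prentice-Hall, 1962.

\bibitem{V10} T. Vejchodsk\'y, Angle conditions for discrete maximum principles in higher-order FEM,
in \emph{Numerical Mathematics and Advanced Applications 2009}, Springer, 2010.

\bibitem{V12} T. Vejchodsk\'y, The discrete maximum principle for Galerkin solutions of elliptic
problems, \emph{Cent. Eur. J. Math.} 10 (2012), 25--43.

\bibitem{VS} T. Vejchodsk\'y and P. \v Sol\'\i n, Discrete maximum principle for higher-order finite
elements in 1D, \emph{Math. Comp.} 76 (2007), 1833--1846.

\bibitem{XZ} J. Xu and L. Zikatanov, A monotone finite element scheme for convection-diffusion
equations, \emph{Math. Comp.} 68 (1999), 1429--1446.

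\end{thebibliography}

\end{document}
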